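\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Dynamics on subset currents]{Dynamics of free group automorphisms on subset currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FN}{F_N}
\newcommand{\Curr}{\operatorname{Curr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\cvn}{\mathrm{cv}_N}
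\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\gcn}{\mathcal S\mathrm{Curr}(\FN)}
\newcommand{\pgcn}{\mathbb P\gcn}
\newcommand{\PCN}{\mathbb P\mathrm{Curr}(\FN)}
\newcommand{\rrk}{\overline{\mathrm{rk}}}
\newcommand{\tf}{\widetilde f}

\begin{document}

\begin{abstract}
We determine the dynamics of an atoroidal fully irreducible automorphism $\phi$ of the free group $F_N$ on the space of subset currents. Every projective orbit converges to one of three fixed points: the attracting and repelling geodesic currents $\mu_\pm$ of $\phi$, or the counting current $\eta_{F_N}$ of the whole group. Kapovich and Nagnibeda asked whether the combinations of $\mu_-$ and $\eta_{F_N}$ are the only currents not attracted to $\mu_+$. We prove that this is so if and only if the stretch factor of $\phi$ is at most that of $\phi^{-1}$. Otherwise the exceptional currents form an infinite-dimensional cone. Along the way we prove a flaring inequality, uniform over all finitely generated subgroups of $F_N$, for the number of edges missing from a Stallings core graph. This inequality characterizes atoroidal fully irreducible automorphisms. We also show that co-volume in any very small $\R$-tree with trivial arc stabilizers extends continuously to subset currents, and that $\Out(F_N)$ has exactly two minimal sets in the space of projectivized subset currents.
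\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Bonahon's geodesic currents \cite{Bo} complete the set of weighted closed curves on a surface to a locally compact cone, on which the mapping class group acts linearly. The corresponding cone $\Curr(F_N)$ for a free group was studied by Martin \cite{Mar}. He proved that an atoroidal fully irreducible element $\phi\in\Out(F_N)$, or \emph{atoroidal iwip}, acts on $\PCN$ with North-South dynamics; see also \cite{Uya}. The two fixed points are represented by currents $\mu_\pm$ with $\phi^{\pm1}\mu_\pm=\lambda_\pm\mu_\pm$, where $\lambda_+$ and $\lambda_-$ are the stretch factors of $\phi$ and $\phi^{-1}$. Levitt and Lustig \cite{LL} proved the analogous theorem for compactified Outer space, where the fixed points are $\R$-trees $T_\pm$. The numbers $\lambda_+$ and $\lambda_-$ may differ, but in both spaces the qualitative picture is the same for every $\phi$.

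Geodesic currents record only cyclic subgroups. To follow the action of $\Out(F_N)$ on all finitely generated subgroups, Kapovich and Nagnibeda \cite{KN} introduced the space $\gcn$ of \emph{subset currents}. These are the locally finite $F_N$-invariant measures on the space $\mathfrak C_N$ of closed subsets of $\partial F_N$ with at least two points. Each nontrivial finitely generated subgroup $H$ has a counting current $\eta_H$. The multiples of counting currents are dense, and the reduced rank $\rrk(H)=\operatorname{rk}(H)-1$ extends to a continuous linear functional. Later work has treated fiber products \cite{Sas15}, integral weights \cite{Ka17}, surface groups \cite{Sas22} and unique ergodicity \cite{Ka26}. To our knowledge, the questions about the dynamics of $\Out(F_N)$ raised in \cite[Section 10]{KN} have remained open. We answer them in this paper.

The new difficulty is that $\Out(F_N)$ fixes $\eta_{F_N}$, so that no combination of $\mu_-$ and $\eta_{F_N}$ is attracted to $[\mu_+]$. Problem 10.8 of \cite{KN} asks for the basin of attraction of $[\mu_+]$, and asks whether these combinations are the only exceptions. There is good evidence that they should be. A finitely generated subgroup of infinite index carries no leaf of the attracting lamination \cite{BFH97} and acts discretely on $T_+$ \cite{Rey}, and it is observed in \cite{KN} that its counting current is attracted to $[\mu_+]$.

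Our main result, Theorem~\ref{thm:main}, shows that the answer depends on $\phi$:
\begin{quote}
\emph{The currents not attracted to $[\mu_+]$ are exactly the combinations of $\mu_-$ and $\eta_{F_N}$ if and only if $\lambda_+\le\lambda_-$. If $\lambda_+>\lambda_-$, they form an infinite-dimensional cone.}
\end{quote}
In all cases the basin of $[\mu_+]$ consists of the currents with positive co-volume in $T_+$, and every point outside this basin, other than $[\mu_-]$, is attracted to $[\eta_{F_N}]$. For example, the automorphism $a\mapsto b$, $b\mapsto c$, $c\mapsto ab$ has $\lambda_+\approx1.32$ and $\lambda_-\approx1.47$; see \cite{BBC}. The question of Kapovich and Nagnibeda therefore has a positive answer for this automorphism and a negative answer for its inverse. In general, the topological conjugacy class of the homeomorphism $\phi$ of $\pgcn$ determines which of the two stretch factors is larger. Corollary~\ref{cor:subgroups} restates the dichotomy in terms of finitely generated subgroups alone.

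The comparison of $\lambda_+$ with $\lambda_-$ has appeared before. Handel and Mosher \cite{HM} proved that $\lambda_+>\lambda_-$ for parageometric $\phi$. Behrstock, Bestvina and Clay \cite{BBC} showed that both numbers govern the growth of Guirardel's intersection number along an orbit in Outer space. Coulbois \cite{Cou} obtained the ratio of their logarithms as a Hausdorff dimension. We use the results of \cite{HM} and \cite{BBC}.

The main step is a statement about subgroups which is of independent interest. Fix a basis of $F_N$ and let $\Delta_H$ be the Stallings core graph of $H$. The \emph{defect}
\[
D(H)=\sum_{v\in V\Delta_H}(2N-\deg v)
\]
counts the edges missing from $\Delta_H$, and it vanishes exactly when $H$ has finite index. In Theorem~\ref{thm:flare} we prove that \emph{$\phi$ is an atoroidal iwip if and only if there are $\kappa>0$ and $\rho>1$ such that}
\[
\max\{D(\phi^nH),\,D(\phi^{-n}H)\}\ \ge\ \kappa\rho^n D(H)
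\]
\emph{for all $n\ge0$ and all nontrivial finitely generated $H\le F_N$.} For cyclic $H$ this is the known hyperbolicity of $\phi$ \cite{BFH97,Br}. The content of the theorem is that the constants do not depend on $H$. In particular they apply when $\Delta_H$ is a very large cover of the rose with a few edges removed.

We also need to measure subset currents in $\R$-trees. The co-volume form of \cite{KN} has no jointly continuous extension to the closure $\cvnbar$ of Outer space, and Problem 10.2 of \cite{KN} asks whether co-volume in a fixed tree $T\in\cvnbar$ extends continuously to $\gcn$. Theorem~\ref{thm:covol} shows that it does when $T$ has trivial arc stabilizers, and Remark~\ref{rem:Z} shows that this hypothesis cannot be dropped. For these trees Corollary~\ref{cor:lam} supplies the dual subset lamination sought in Problem 10.9. Finally, Theorem~\ref{thm:minimal} answers Problem 10.7: the closure of every $\Out(F_N)$-orbit in $\pgcn$, other than the fixed point $[\eta_{F_N}]$, contains Martin's minimal set.

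The threshold in the main theorem arises as follows. Suppose that $\mu$ has zero co-volume in $T_+$ and gives no mass to two-point sets. A long unbranched path in a convex hull at time $n$ comes from one which is $\lambda_-^n$ times as long at time $0$, so such paths have weight $o(\lambda_-^{-n})$. A Lyapunov inequality transfers this bound to the defect of $\phi^n\mu$. On the other hand, a fixed finite subtree at time $0$ spreads over only $O(\lambda_+^n)$ edges at time $n$. If $\lambda_+\le\lambda_-$, it therefore meets almost no missing edges, and $\mu$ is a multiple of $\eta_{F_N}$. If $\lambda_+>\lambda_-$, there is room to delete edges at random with probability $\lambda_+^{-n}$ at time $n$. Pulling the resulting clusters back to time $0$ gives, in the limit, the exceptional currents.

Some remaining questions are collected in Section~\ref{sec:problems}.

\section{Currents, trees and fully irreducible automorphisms}\label{sec:background}

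We refer to \cite{KN} for subset currents and Outer space, and to \cite{BH,BFH97} for train tracks.

\begin{conv}
Throughout, $N\ge3$ and $F=F_N$. A subgroup denoted by $H$ is nontrivial and finitely generated. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. They may depend on the trees, the automorphism and the other fixed data, but never on the current, on the subgroup or on the time $n$.
\end{conv}

\subsection{Subset currents and weights}

By a \emph{simplicial tree} we mean the universal cover $X$ of a finite marked graph $\Gamma$ without vertices of degree one. Edges have length one unless another metric is specified, and $\partial X$ is identified with $\partial F$. We write $E\Gamma$ and $E_{top}\Gamma$ for the sets of oriented and unoriented edges. A \emph{path} is an oriented reduced edge-path.

For $S\in\mathfrak C_N$ let $X_S$ be the convex hull of $S$ in $X$. If $S$ is the limit set $\Lambda(H)$, this hull is the minimal $H$-invariant subtree $X_H$, and $\Delta_H=H\backslash X_H$ is the core graph. The counting current of $H$ is $\eta_H=\sum_{gH\in F/H}\delta_{g\Lambda(H)}$. Thus $\eta_F$ is the unit mass at the point $\partial F\in\mathfrak C_N$. Multiples of counting currents are dense in $\gcn$ \cite[Theorem 5.8]{KN}. The geodesic currents are the subset currents carried by two-point sets.

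If $\Phi\in\Aut(F)$ represents $\phi$, then $\phi\mu=\Phi_*\mu$ and $\phi\eta_H=\eta_{\Phi(H)}$. The tree $X\phi$ is $X$ with the action precomposed by $\Phi$, so the hull of $S$ in $X\phi$ is the subtree $X_{\Phi S}$.

For a finite subtree $K\subseteq X$, possibly a single vertex, put
\[
w(K;\mu)=\mu\{S: K\subseteq X_S\}.
\]
A path is \emph{unbranched} in a subtree $Y\subseteq X$ if it lies in $Y$ and its interior vertices have degree two in $Y$. For a path $\gamma$ put
\[
(\gamma;\mu)=\mu\{S:\gamma\text{ is unbranched in }X_S\}.
\]
This is the weight of $\gamma$ as defined in \cite{KN}. Both sets of $S$ are compact and open, so both quantities are continuous linear functions of $\mu$. They are invariant under translation, and we use the same notation for vertices, edges and paths of $\Gamma$. We put
\[
\theta_L(\mu)=\sum_{|\gamma|=L}(\gamma;\mu),
\]
where the sum is over all paths of length $L$ in $\Gamma$.

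The co-volume of $\mu$ in $X$ is $\langle X,\mu\rangle=\sum_{e\in E_{top}\Gamma}w(e;\mu)$. The currents with $\langle X,\mu\rangle\le C$ form a compact set \cite[Proposition 3.13]{KN}. The reduced rank functional \cite[Theorem 8.1]{KN} is continuous, linear and $\Out(F)$-invariant. It satisfies
\begin{equation}\label{eq:rank}
\rrk(\mu)=\sum_{e\in E_{top}\Gamma}w(e;\mu)-\sum_{v\in V\Gamma}w(v;\mu)
=\frac12\sum_{v\in V\Gamma}\int_{\{\tilde v\in X_S\}}\bigl(\deg_{X_S}\tilde v-2\bigr)\,d\mu(S),
\end{equation}
since this holds for counting currents. Hence $\rrk(\mu)=0$ if and only if $\mu$ is a geodesic current. We write
\[
c(\mu)=\frac{\rrk(\mu)}{N-1},
\]
so that $c(\eta_F)=1$.

\subsection{Mass transport}

Let $F$ act freely with finitely many orbits on a set $E$, and let $S\mapsto A(S)\subseteq E$ be an equivariant Borel assignment. The \emph{weight} of $A$ is
\[
|A|=\sum_{x\in F\backslash E}\mu\{S:x\in A(S)\}.
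\]
For example, $\theta_L(\mu)$ is the weight of the unbranched paths of length $L$. By \eqref{eq:rank}, the branch vertices have weight at most $2\,\rrk(\mu)$.

Suppose that $A(S)$ and $A'(S)$ are joined by an equivariant Borel relation. If each element of $A(S)$ is related to at least $k$ elements of $A'(S)$, and each element of $A'(S)$ to at most $k'$ elements of $A(S)$, then $k|A|\le k'|A'|$. This follows by counting orbits of related pairs in two ways, using the invariance of $\mu$. It is the \emph{mass transport principle}; see \cite{AL}.

\subsection{Bounded backtracking}

A \emph{map} $h:X\to T$, where $T\in\cvnbar$, is always equivariant and linear on edges. For a path $\gamma=[x,y]$ put $|\gamma|_h=d_T(hx,hy)$. The \emph{backtracking} $B(h)$ is the least $B$ such that $h([x,y])$ lies in the $B$-neighborhood of $[hx,hy]$ for all $x,y\in X$. For any metric on $\Gamma$ we have \cite[Lemma 3.1]{BFH97}
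\begin{equation}\label{eq:bbt}
B(h)\le\Lip(h)\vol(\Gamma).
\end{equation}
If $h:X\to X'$ is a map of simplicial trees, then $X'_S\subseteq h(X_S)$, and hence
\begin{equation}\label{eq:lip}
\langle X',\mu\rangle\le\Lip(h)\langle X,\mu\rangle.
\end{equation}

\subsection{Atoroidal iwips}

An element of $\Out(F)$ is an \emph{iwip} if no nontrivial proper free factor has a periodic conjugacy class. It is \emph{atoroidal} if no nontrivial element has a periodic conjugacy class. In the next statement $\langle\,,\rangle$ is the continuous intersection form on $\cvnbar\times\Curr(F)$ from \cite{KL2}, which extends translation length.

\begin{prop}\label{prop:iwip}
Let $\phi$ be an atoroidal iwip, and let $\lambda_\pm>1$ be the stretch factor of $\phi^{\pm1}$. There are trees $T_\pm\in\cvnbar$ with free $F$-actions, and nonzero geodesic currents $\mu_\pm$, with the following properties.
\begin{enumerate}
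\item $T_\pm\phi^{\pm1}=\lambda_\pm T_\pm$ and $\phi^{\pm1}\mu_\pm=\lambda_\pm\mu_\pm$.
\item For every simplicial tree $X$, the trees $\lambda_\pm^{-n}X\phi^{\pm n}$ converge to a positive multiple of $T_\pm$. There are maps $h_{\pm n}:X\to X\phi^{\pm n}$ with $\Lip(h_{\pm n})\le C\lambda_\pm^n$.
\item A geodesic current $\nu$ has $\langle T_\pm,\nu\rangle=0$ if and only if it is a multiple of $\mu_\mp$.
\item In any marked graph, the lines in the support of $\mu_-$ contain $O(r)$ distinct paths of length $r$.
\end{enumerate}
\end{prop}

For (1) and (2) see \cite{BFH97,LL,Mar}; the maps $h_{\pm n}$ come from iterating train track representatives. For (3) see \cite{CHL,KL3}. The support of $\mu_-$ is the attracting lamination of $\phi^{-1}$ \cite{KL4}, and (4) is the linear complexity of primitive substitutions \cite{Que}.

Let $f:\Gamma\to\Gamma$ be a train track map with stretch factor $\lambda$. The \emph{eigenmetric} on $\Gamma$ is the metric in which $f$ stretches every edge by $\lambda$. Two directions at a vertex lie in the same \emph{gate} if some iterate of $f$ identifies them. A path is \emph{legal} if it never enters and leaves a vertex through the same gate. A turn is \emph{taken} if some $f^n(e)$ crosses it, and we regard it as a path of length two. The tightening of $f^n(\sigma)$ is denoted by $[f^n\sigma]$.

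\begin{prop}\label{prop:tt}
Let $\phi$ be an atoroidal iwip with $\lambda_+\le\lambda_-$. Then some positive power of $\phi$ has a train track representative $f:\Gamma\to\Gamma$ with the following properties.
\begin{enumerate}
\item For all large $n$, every $f^n(e)$ crosses every taken turn.
\item At each vertex, any two directions are joined by a chain of taken turns.
\item For every path $\sigma$ and all large $n$, the path $[f^n\sigma]$ is legal or trivial.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1]{HM}, $\phi$ is not parageometric. Being atoroidal, it is not geometric. By \cite[Propositions 5 and 6]{HM}, some power therefore has a train track representative without periodic Nielsen paths. The number of illegal turns in $[f^n\sigma]$ is eventually constant, and a positive constant would produce a periodic Nielsen path \cite[Lemmas 4.2.5 and 4.2.6]{BFH00}. This gives (3). Properties (1) and (2) hold for train track representatives of all iwips; see \cite[Section 2]{BFH97} and \cite{Ka14}.
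\end{proof}

\section{The co-volume form on the boundary of Outer space}\label{sec:covol}

For $T\in\cvnbar$, the co-volume $\|H\|_T$ is defined in \cite[Remark 7.7]{KN} as follows. It is zero if $H$ fixes a point. Otherwise it is the infimum of $\vol(K)$ over the finite subtrees $K$ of the minimal subtree $T_H$ with $HK=T_H$.

\subsection{Unbranched paths}

Let $h:X\to T$ be a map with $B(h)\le B$. For a path $\gamma=[x,y]$, let $I_\gamma$ be the set of points of $[hx,hy]$ at distance more than $B$ from both endpoints. It is an open arc of length $(|\gamma|_h-2B)_+$.

\begin{lem}\label{lem:sep}
With this notation the following hold.
\begin{enumerate}
\item If $\gamma,\gamma'$ are unbranched in a subtree $Y$ and share no edge, then $I_\gamma\cap I_{\gamma'}=\emptyset$. Each point of $T$ lies in $I_\gamma$ for at most $2L$ paths $\gamma$ of length $L$ which are unbranched in $Y$.
\item If $T\in\cvn$ and $\gamma\subseteq X_S$, then $I_\gamma\subseteq T_S$. If moreover $\gamma$ is unbranched in $X_S$, then $I_\gamma$ contains no branch point of $T_S$.
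\item If $\gamma$ is unbranched in $X_H$ and $I_\gamma\ne\emptyset$, then $H$ fixes no point of $T$ and $I_\gamma\subseteq T_H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma=[x,y]$ be unbranched in $Y$, with $I_\gamma\neq\emptyset$. Write $Y=Y_x\cup\gamma\cup Y_y$, where $Y_x\ni x$ and $Y_y\ni y$ are disjoint subtrees. Let $P_x$ be the set of points of $T$ whose projection to $[hx,hy]$ lies within $B$ of $hx$, and define $P_y$ likewise. These are subtrees disjoint from $I_\gamma$, and every arc from $P_x$ to $P_y$ contains $I_\gamma$. If $z\in Y_x$, then $x\in[z,y]$, so $hx$ lies within $B$ of $[hz,hy]$. Therefore
\[
h(Y_x)\subseteq P_x,\qquad h(Y_y)\subseteq P_y .
\]

In (1), $\gamma'$ lies in $Y_x$ or in $Y_y$, so $I_{\gamma'}$ lies in $P_x$ or in $P_y$. Unbranched paths which pairwise share an edge all share one edge, and this gives the bound $2L$.

In (2), suppose first that $\gamma$ is unbranched in $Y=X_S$. Then $S\subseteq\partial P_x\cup\partial P_y$ and $S$ meets both sets, which gives both assertions. For a general $\gamma\subseteq X_S$, apply this to the endpoints of a line in $X_S$ containing $\gamma$.

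In (3), choose $g\in H$ whose axis in $X$ passes through $\gamma$ in the direction of translation, with $\|g\|_X\ge|\gamma|$. The arcs $g^jI_\gamma$ are disjoint by (1), and those with $|j|<n$ lie on $[g^{-n}hx,g^nhx]$. Hence $g$ is hyperbolic in $T$ and its axis contains $I_\gamma$.
\end{proof}

\begin{lem}\label{lem:est}
Let $\mathcal P$ be an $H$-invariant subdivision of $X_H$ into unbranched paths. Then
\begin{equation}\label{eq:est}
\sum_{\sigma\in H\backslash\mathcal P}\bigl(|\sigma|_h-2B\bigr)\ \le\ \|H\|_T\ \le\ \sum_{\sigma\in H\backslash\mathcal P}|\sigma|_h .
\end{equation}
Moreover, for every $L\ge1$,
\begin{equation}\label{eq:lowerH}
\frac1{2L}\sum_{|\gamma|=L}(\gamma;\eta_H)\bigl(|\gamma|_h-2B\bigr)_+\ \le\ \|H\|_T .
\end{equation}
\end{lem}

\begin{proof}
If $H$ fixes a point, everything follows from Lemma~\ref{lem:sep}(3). Otherwise let $K\subseteq T_H$ be a finite subtree with $HK=T_H$. Since $I_\sigma\subseteq T_H$, we have $\vol(I_\sigma)\le\sum_{g\in H}\vol(I_{g\sigma}\cap K)$. Summing over orbit representatives and using Lemma~\ref{lem:sep}(1) gives both lower bounds.

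For the upper bound, project the $h$-images of the subdivision points to the closure of $T_H$. Then move them equivariantly into $T_H$ by an arbitrarily small amount. Choose one path from each $H$-orbit in $\mathcal P$ so that their union is connected, and let $K$ be the union of the geodesics joining the new images of their endpoints. The set $HK$ is a connected invariant subset of $T_H$, so it equals $T_H$. The volume of $K$ exceeds $\sum|\sigma|_h$ by an arbitrarily small amount at most.
\end{proof}

\subsection{Constructing the form}

The use of maps with small backtracking follows \cite{LL} and \cite{KL2}.

\begin{lem}\label{lem:small}
If $T\in\cvnbar$ has trivial arc stabilizers, then there are simplicial trees $X$ and maps $h:X\to T$ with $B(h)$ arbitrarily small.
\end{lem}

\begin{proof}
For trees with dense orbits this is \cite[Proposition 2.2]{LL}. In general, $T$ is a finite graph of actions \cite{Lev}. That is, it is built from vertex trees $T_v$, on which the vertex groups $G_v$ act with dense orbits, joined by arcs of positive length. The arcs have trivial stabilizers, so each $G_v$ is a free factor.

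Given $\epsilon>0$, choose equivariantly free simplicial $G_v$-trees $X_v$ and maps $h_v:X_v\to T_v$ with backtracking less than $\epsilon$. If $T_v$ is a point, take $h_v$ constant. For each arc joining $p\in T_v$ to $p'\in T_{v'}$, attach an edge to vertices of $X_v$ and $X_{v'}$ whose images lie within $\epsilon$ of $p$ and $p'$. This can be done equivariantly, since orbits in the vertex trees are dense and the arc stabilizers are trivial.

Under the resulting map, a geodesic crosses each arc monotonically. Inside each vertex tree its image stays within $2\epsilon$ of the segment joining its points of entry and exit. So the backtracking is at most $2\epsilon$, and we restrict to the minimal subtree.
\end{proof}

Fix $h:X\to T$ and $L\ge1$. For an oriented edge $e$ of $X_S$, let $\sigma_i(e)$ be the longest unbranched path in $X_S$ which starts with $e$ and has at most $i$ edges. Put
\[
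u(e,S)=\begin{cases}
|\sigma_L(e)|_h&\text{if the origin of $e$ has degree two in }X_S,\\[2pt]
\sum_{i=1}^L|\sigma_i(e)|_h&\text{if the origin of $e$ is a branch vertex of }X_S,
\end{cases}
\]
and $u(e,S)=0$ if $e\not\subseteq X_S$. This function of $S$ is locally constant with compact support. Hence
\[
\ell_{h,L}(\mu)=\frac1{2L}\sum_{e\in E\Gamma}\int u(\tilde e,S)\,d\mu(S)
\]
is a continuous linear functional on $\gcn$.

\begin{thm}\label{thm:covol}
Let $T\in\cvnbar$ have trivial arc stabilizers. There is a unique continuous $\R_{\ge0}$-linear functional $\langle T,\cdot\rangle$ on $\gcn$ such that $\langle T,\eta_H\rangle=\|H\|_T$ for all $H$. It extends the intersection form on $\Curr(F)$ and satisfies $\langle T\phi,\mu\rangle=\langle T,\phi\mu\rangle$. For every map $h:X\to T$ and every $L\ge1$,
\begin{equation}\label{eq:bounds}
\frac1{2L}\sum_{|\gamma|=L}(\gamma;\mu)\bigl(|\gamma|_h-2B(h)\bigr)_+\ \le\ \langle T,\mu\rangle\ \le\ \ell_{h,L}(\mu).
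\end{equation}
\end{thm}

\begin{proof}
Suppose that $H$ is not cyclic, and let $e_1\dots e_n$ be a maximal unbranched path in $X_H$. For each $i=1,\dots,L$, the paths
\[
\sigma_i(e_1),\quad \sigma_L(e_{i+1}),\quad \sigma_L(e_{i+1+L}),\ \dots
\]
subdivide it into at most $2+n/L$ pieces. The sum of the $h$-lengths of the pieces in all $L$ subdivisions is $\sum_ju(e_j,\Lambda(H))$. Thus $\ell_{h,L}(\eta_H)$ is an average of sums of the kind appearing in \eqref{eq:est}. Up to orientation, there are at most $3\,\rrk(H)$ orbits of maximal unbranched paths. We obtain
\begin{equation}\label{eq:approx}
0\le\ell_{h,L}(\eta_H)-\|H\|_T\le 2B(h)\Bigl(6\,\rrk(H)+\frac{\langle X,\eta_H\rangle}{L}\Bigr).
\end{equation}
If $H$ is cyclic, passing to its subgroup of index $L$ multiplies every term of \eqref{eq:approx} by $L$. So we may assume that the circle $\Delta_H$ has length divisible by $L$. Averaging over its subdivisions into paths of length $L$ gives \eqref{eq:approx} again.

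Fix a Cayley tree $X_0$. By Lemma~\ref{lem:small} there are maps $h_i:X_i\to T$ with $B(h_i)\to0$. By \eqref{eq:lip} there are $L_i$ with $\langle X_i,\mu\rangle\le L_i\langle X_0,\mu\rangle$ for all $\mu$. Put $\ell_i=\ell_{h_i,L_i}$. Since $\rrk(\mu)\le\langle X_0,\mu\rangle$, inequality \eqref{eq:approx} gives
\[
|\ell_i(\mu)-\ell_j(\mu)|\le14\bigl(B(h_i)+B(h_j)\bigr)\langle X_0,\mu\rangle
\]
for counting currents, and hence for all $\mu$ by density. So the $\ell_i$ converge locally uniformly to a continuous linear functional, whose value at $\eta_H$ is $\|H\|_T$. Uniqueness and the remaining assertions follow from density, together with \eqref{eq:lowerH} and \eqref{eq:approx}.
\end{proof}

\begin{rem}\label{rem:Z}
The hypothesis on arc stabilizers cannot be dropped. Let $T\in\cvnbar$ be the Bass-Serre tree of $F=\langle a_1,a_2\rangle*_{\langle a_2\rangle}\langle a_2,\dots,a_N\rangle$, and let $H$ be a subgroup of index two not containing $a_2$. Then $H$ is transitive on the edges of $T$. So $\|H\|_T=\|F\|_T=1$, although $\eta_H=2\eta_F$.
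\end{rem}

\subsection{The dual subset lamination}

Let $L_{\mathcal S}(T)$ be the set of $S\in\mathfrak C_N$ such that $|\gamma|_h\le2B(h)$ for every map $h:X\to T$ from a simplicial tree and every path $\gamma$ unbranched in $X_S$. This set is closed and $F$-invariant.

\begin{cor}\label{cor:lam}
Let $T\in\cvnbar$ have trivial arc stabilizers. Then $\langle T,\mu\rangle=0$ if and only if $\supp(\mu)\subseteq L_{\mathcal S}(T)$.
\end{cor}

\begin{proof}
If $\langle T,\mu\rangle=0$, then by \eqref{eq:bounds} the complement of $L_{\mathcal S}(T)$ is a union of open sets of measure zero. Conversely, let $\supp(\mu)\subseteq L_{\mathcal S}(T)$. The oriented edges issuing from branch vertices have weight at most $6\,\rrk(\mu)$. With the notation of the previous proof, it follows that
\[
\ell_i(\mu)\le2B(h_i)\bigl(\langle X_0,\mu\rangle+3\,\rrk(\mu)\bigr)\longrightarrow0 .\qedhere
\]
\end{proof}

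\section{The defect and its growth}\label{sec:defect}

\subsection{The defect of a subset current}

\begin{defn}
Let $X=\widetilde\Gamma$ be a simplicial tree. The \emph{defect} of $\mu\in\gcn$ is
\[
D(\mu)=D_X(\mu)=\sum_{e\in E\Gamma}\bigl(w(o(e);\mu)-w(e;\mu)\bigr).
\]
It is the weight of the oriented edges which start in $X_S$ but do not lie in $X_S$. For a Cayley tree, $D(\eta_H)$ is the number $D(H)$ of Section~\ref{sec:intro}.
\end{defn}

\begin{lem}\label{lem:D}
Let $X$ and $X'$ be simplicial trees.
\begin{enumerate}
\item $D_{X'}(\mu)\le CD_X(\mu)$. In particular $D(\phi^{\pm1}\mu)\le CD(\mu)$ for each fixed $\phi\in\Out(F)$.
\item There is $C$ such that $|w(K;\mu)-c(\mu)|\le C(k+1)D(\mu)$ for every finite subtree $K$ with $k$ edges. In particular, $D(\mu)=0$ if and only if $\mu=c(\mu)\eta_F$.
\item $\max_e w(e;\mu)\ge c(\mu)$, where $e$ ranges over the edges of $\Gamma$.
\item For each sufficiently large $L$,
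\[
\kappa\,\theta_L(\mu)\le D(\mu)\le C\langle X,\mu\rangle
\qquad\text{and}\qquad
\langle X,\mu\rangle\le C\bigl(\rrk(\mu)+\theta_L(\mu)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a map $h:X\to X'$. Every vertex $x'$ of $X'_S$ lies within a uniform distance of $hx$ for some vertex $x$ of $X_S$. There are finitely many orbits of such pairs $(x,x')$. So there is $R$ with the following property: if $X_S$ contains the $R$-ball about $x$, then $S$ meets the cylinder of every direction at $x'$, and no edge at $x'$ is missing from $X'_S$. Now apply mass transport.

(2) Let $v$ be a vertex of $K$. If $v\in X_S$ and $K\not\subseteq X_S$, then some edge of $K$, oriented away from $v$, starts in $X_S$ but does not lie in it. Hence $0\le w(v;\mu)-w(K;\mu)\le kD(\mu)$. As $\Gamma$ is connected, the numbers $w(v;\mu)$ and $w(e;\mu)$ all lie within $CD(\mu)$ of one another. By \eqref{eq:rank}, $c(\mu)$ is a fixed linear combination of these numbers, with coefficients summing to $1$.

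(3) Since $\Gamma$ is connected and contains a circuit, we can assign to its vertices $v$ distinct incident edges $e_v$. We have $w(v;\mu)\ge w(e_v;\mu)$. So by \eqref{eq:rank}, $\rrk(\mu)$ is at most the sum of $w(e;\mu)$ over the remaining $N-1$ edges.

(4) For large $L$, every path of length $L$ passes through a branch vertex of $X$. If the path is unbranched in $X_S$, an edge is missing there. This gives the first inequality, and the second is clear. For the third, each oriented edge of $X_S$ either begins an unbranched path of length $L$ or lies within distance $L$ of a branch vertex of $X_S$.
\end{proof}

\subsection{Growth of unbranched paths}

Let $\phi$ be an atoroidal iwip, with the notation of Proposition~\ref{prop:iwip}. Theorem~\ref{thm:covol} applies to $T_\pm$ and gives
\begin{equation}\label{eq:eigen}
\langle T_+,\phi\mu\rangle=\lambda_+\langle T_+,\mu\rangle,\qquad
\langle T_-,\phi\mu\rangle=\lambda_-^{-1}\langle T_-,\mu\rangle .
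\end{equation}

\begin{lem}\label{lem:thin}
Let $X$ be a simplicial tree. For each sufficiently large $L$ there are $n_0$ and a decomposition $\theta_L=\theta^++\theta^-$ into nonnegative linear functionals such that:
\begin{enumerate}
\item $\kappa\,\theta^\pm(\mu)\le\langle T_\pm,\mu\rangle$;
\item $\kappa\lambda_\pm^n\,\theta^\pm(\mu)\le\theta_j(\phi^{\pm n}\mu)$ whenever $n\ge n_0$ and $1\le j\le\lambda_\pm^n/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale $T_\pm$ to be the limit of $\lambda_\pm^{-n}X\phi^{\pm n}$. Choose maps $h_\pm:X\to T_\pm$ and $h_{\pm n}:X\to X\phi^{\pm n}$ with Lipschitz constants at most $M$ and $M\lambda_\pm^n$. By \eqref{eq:bbt}, their backtracking is at most $B$ and $B\lambda_\pm^n$ respectively, where $B=M\vol(\Gamma)$.

There is $r$ such that every path $\gamma$ in $\Gamma$ can be extended by at most $r$ edges to a cyclically reduced loop. Let $g_\gamma\in F$ be an element represented by this loop. Then
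\[
|\gamma|_{h_\pm}\ge\|g_\gamma\|_{T_\pm}-Mr,\qquad
\liminf_{n\to\infty}\lambda_\pm^{-n}|\gamma|_{h_{\pm n}}\ge\|g_\gamma\|_{T_\pm}-Mr .
\]
By Proposition~\ref{prop:iwip}(3), the function $\langle T_+,\cdot\rangle+\langle T_-,\cdot\rangle$ is positive on nonzero geodesic currents. By compactness, $\|g\|_{T_+}+\|g\|_{T_-}\ge\kappa\|g\|_X$ for all $g\in F$. So for large $L$ we can give each path $\gamma$ of length $L$ a sign $\pm$ such that $\|g_\gamma\|_{T_\pm}\ge2B+Mr+2$. Let $\theta^\pm(\mu)$ be the sum of $(\gamma;\mu)$ over the paths with that sign.

Now (1) follows from \eqref{eq:bounds}. For (2), let $\gamma$ have sign $\pm$ and be unbranched in $X_S$. For large $n$, the arc $I_\gamma$ defined by $h_{\pm n}$ and $B\lambda_\pm^n$ has length at least $\lambda_\pm^n$. By Lemma~\ref{lem:sep}(2), it contains at least $\lambda_\pm^n/2-2$ paths of length $j$ which are unbranched in $X_{\Phi^{\pm n}S}$. By Lemma~\ref{lem:sep}(1), each of these arises from at most $2L$ paths $\gamma$. Mass transport gives (2).
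\end{proof}

\subsection{Vertices with one gate}

\begin{conv}\label{conv:tt}
In this subsection and the next we assume that $\lambda_+\le\lambda_-$. We replace $\phi$ by a power represented by a map $f:\Gamma\to\Gamma$ as in Proposition~\ref{prop:tt}. Let $X=\widetilde\Gamma$, and let $\tf$ be the lift of $f$ corresponding to $\Phi$, so that $\tf^n$ is a map $X\to X\phi^n$.

Let $B$ be the volume of $\Gamma$ in the eigenmetric. In that metric, $\tf^n$ has backtracking at most $B\lambda_+^n$. After scaling $T_+$, there is a map $h:X\to T_+$ such that $|\sigma|_h$ is the decreasing limit of the eigenlengths of $[f^n\sigma]$ divided by $\lambda_+^n$; see \cite{LL}. We still measure balls $U(x,r)$, and the lengths of paths, by counting edges.
\end{conv}

\begin{lem}\label{lem:entropy}
The number of paths of length $r$ in $\Gamma$ all of whose subpaths $\sigma$ satisfy $|\sigma|_h\le2B$ is $\exp(o(r))$.
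\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of all such paths, and let $\Sigma$ be the subshift of bi-infinite paths whose finite subpaths lie in $\mathcal A$. By compactness, for each $k$ there is $t$ such that the middle $k$ edges of any path in $\mathcal A$ of length $k+2t$ occur in $\Sigma$. Hence the exponential growth rate of $\mathcal A$ is the topological entropy of $\Sigma$.

A shift-invariant probability measure on $\Sigma$, added to its image under reversal, defines a geodesic current $\nu$. By \eqref{eq:bounds},
\[
\langle T_+,\nu\rangle\le\ell_{h,L}(\nu)\le\frac{2B}{L}\langle X,\nu\rangle
\]
for every $L$. So $\langle T_+,\nu\rangle=0$, and $\nu$ is a multiple of $\mu_-$. By Proposition~\ref{prop:iwip}(4) the measure has zero entropy. By the variational principle, so does $\Sigma$.
\end{proof}

A vertex of $X_S$ \emph{has one gate} if all the edges of $X_S$ at that vertex lie in the same gate. Let $b(\mu)$ be the weight of the vertices with one gate.

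\begin{lem}\label{lem:gate}
For every $L\ge2$ and every sufficiently large $m$ there is $C$ such that $b(\phi^m\mu)\le C\theta_L(\mu)$ for all $\mu$.
\end{lem}

\begin{proof}
Choose a multiple $r$ of $L$ such that Lemma~\ref{lem:entropy} counts fewer than $2^{r/L}$ paths of length $r$. Call a vertex $x$ of $X_S$ \emph{good} if $U(x,r)$ contains no path of length $L$ which is unbranched in $X_S$. At least $2^{r/L}$ paths of length $r$ in $X_S$ start at a good vertex $x$. Therefore $U(x,r)\cap X_S$ contains a path $\sigma$ with $|\sigma|_h>2B$.

Let $m$ be so large that $[f^m\sigma]$ is legal or trivial for all paths $\sigma$ of length at most $2r+2$. The tree $\tf^m(U(x,r+1))$ is the convex hull of the images of the vertices of the ball. So every segment in this tree extends to a segment joining two such images, and is legal.

Let $y$ be a vertex of $X_{\Phi^mS}$. Choose a line $(x_i)_{i\in\Z}$ in $X_S$ whose tightened image passes through $y$, indexed so that $y\in\tf^m([x_0,x_1])$. Since $\tf^m$ is a quasi-isometry, there is $R$, independent of $S$ and $y$, such that $y$ separates $\tf^m(U(x_{-R},r))$ from $\tf^m(U(x_R,r))$.

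Suppose that $x_i$ is good for all $|i|\le R$. Choose paths $\sigma_i\subseteq U(x_i,r)\cap X_S$ with $|\sigma_i|_h>2B$. Then $[f^m\sigma_i]$ has eigenlength more than $2B\lambda_+^m$. By Lemma~\ref{lem:sep}(2), some point $p_i\in\tf^m(\sigma_i)$, which we may take not to be a vertex, lies in $X_{\Phi^mS}$. The segment $[p_i,p_{i+1}]$ lies in $X_{\Phi^mS}$ by convexity. It also lies in $\tf^m(U(x_i,r+1))$, so it is legal. Since $y$ separates $p_{-R}$ from $p_R$, it is an interior point of one of these segments. Hence $y$ does not have one gate.

Thus, whenever $y$ has one gate, $X_S$ has an unbranched path of length $L$ within bounded distance of a preimage of $y$. Each such path arises from boundedly many $y$, and mass transport completes the proof.
\end{proof}

\subsection{A Lyapunov inequality}

Put
\[
w_{\max}(\mu)=\max_e w(e;\mu),\qquad w_{\min}(\mu)=\min_\tau w(\tau;\mu),\qquad a(\mu)=w_{\max}(\mu)-c(\mu),
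\]
where $e$ ranges over the edges and $\tau$ over the taken turns. By Lemma~\ref{lem:D},
\begin{equation}\label{eq:a}
0\le a(\mu)\le CD(\mu).
\end{equation}

\begin{prop}\label{prop:lyap}
Fix $L\ge2$. After replacing $\phi$ and $f$ by a further positive power, we have
\[
a(\phi^2\mu)-a(\phi\mu)\ \ge\ \kappa D(\phi^2\mu)-C\theta_L(\mu)\qquad\text{for all }\mu\in\gcn .
\]
\end{prop}

\begin{proof}
Pass to a power such that every $f(e)$ crosses every taken turn and Lemma~\ref{lem:gate} holds with $m=1$.

Let $e$ be an edge of $X_S$. Unless a vertex with one gate lies in a fixed ball about $e$, we can extend $e$ in both directions to a legal path in $X_S$, adding eigenlength more than $B$ on each side. Then $\tf(e)\subseteq X_{\Phi S}$ by Lemma~\ref{lem:sep}(2). Hence, for every taken turn $\tau$,
\[
w(e;\mu)\le w(\tf(e);\phi\mu)+Cb(\mu)\le w(\tau;\phi\mu)+Cb(\mu).
\]
In other words,
\begin{equation}\label{eq:mono}
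w_{\max}(\mu)\le w_{\min}(\phi\mu)+Cb(\mu).
\end{equation}

Next let $e,e'$ be directions at a vertex $v$ which form a taken turn $\tau$. The symmetric difference of $\{S:e\subseteq X_S\}$ and $\{S:e'\subseteq X_S\}$ has measure
\[
w(e;\mu)+w(e';\mu)-2w(\tau;\mu)\le2\bigl(w_{\max}(\mu)-w_{\min}(\mu)\bigr).
\]
By Proposition~\ref{prop:tt}(2), a similar bound holds for any two directions at $v$. The set $\{S:v\in X_S\}$ is the union of the sets belonging to these directions, so
\begin{equation}\label{eq:spread}
\kappa D(\mu)\le w_{\max}(\mu)-w_{\min}(\mu).
\end{equation}
Since $c(\phi\mu)=c(\mu)$, inequalities \eqref{eq:mono} and \eqref{eq:spread} give
\[
a(\phi\mu)-a(\mu)\ge\kappa D(\phi\mu)-Cb(\mu).
\]
Apply this to $\phi\mu$ in place of $\mu$, and use $b(\phi\mu)\le C\theta_L(\mu)$.
\end{proof}

\subsection{Flaring}

\begin{thm}\label{thm:flare}
Let $N\ge3$, let $\phi\in\Out(F_N)$, and let $D$ be the defect in any simplicial tree. The following are equivalent.
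\begin{enumerate}
\item $\phi$ is an atoroidal iwip.
\item There are $\kappa>0$ and $\rho>1$ such that for all $\mu\in\gcn$ and all $n\ge0$,
\[
\max\{D(\phi^n\mu),\,D(\phi^{-n}\mu)\}\ \ge\ \kappa\rho^nD(\mu).
\]
\item There are $\kappa>0$ and $\rho>1$ such that this inequality holds for all $n\ge0$ and all counting currents $\mu=\eta_H$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). If (1) fails, some $H$ of infinite index has a periodic conjugacy class. Then $D(\phi^n\eta_H)$ is positive and bounded, so (3) fails.

Assume (1). Statement (2) is symmetric in $\phi$ and $\phi^{-1}$. By Lemma~\ref{lem:D}(1), it does not depend on the tree, and it suffices to prove it for a power of $\phi$. So we may adopt Convention~\ref{conv:tt}. Fix $L$ large enough for Lemmas~\ref{lem:D} and~\ref{lem:thin}, and pass to a power as in Proposition~\ref{prop:lyap}.

We claim that there is $J$ such that every $\mu$ satisfies $D(\phi^n\mu)\ge2D(\mu)$ for some $n$ with $|n|\le J$. Otherwise there are currents $\mu_j$ with $D(\mu_j)=1$ and $D(\phi^n\mu_j)<2$ for $|n|\le j$. Fix $n$ and put $k=j-|n|$. For large $j$, Lemmas~\ref{lem:thin}(2) and~\ref{lem:D}(4) give
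\[
\theta^\pm(\phi^n\mu_j)\le C\lambda_\pm^{-k}\,\theta_L(\phi^{n\pm k}\mu_j)\le C\lambda_\pm^{-k}.
\]
So $\theta_L(\phi^n\mu_j)\to0$ as $j\to\infty$. Pass to a subsequence along which $a(\phi^n\mu_j)\to a_n$ and $D(\phi^n\mu_j)\to D_n$ for every $n\in\Z$. By \eqref{eq:a} and Proposition~\ref{prop:lyap},
\[
D_0=1,\qquad D_n\le2,\qquad 0\le a_n\le CD_n,\qquad a_{n+1}-a_n\ge\kappa D_{n+1}.
\]
The sequence $a_n$ is nondecreasing and bounded, so $\sum D_n<\infty$. Then $a_n\to0$ as $n\to+\infty$, which forces $a_n=0$ for all $n$. This contradicts $a_0-a_{-1}\ge\kappa$, and proves the claim.

Now let $D(\mu)>0$. Iterating the claim, we find integers $k_0=0,k_1,k_2,\dots$ with $|k_{i+1}-k_i|\le J$ and $D(\phi^{k_i}\mu)\ge2^iD(\mu)$. In particular the $k_i$ are unbounded. Given $n$, let $i$ be the first index with $|k_i|\ge n$. Then $i\ge n/J$, and $k_i$ lies within $J$ of $n$ or of $-n$. By Lemma~\ref{lem:D}(1), statement (2) holds with $\rho=2^{1/J}$.
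\end{proof}

\section{The action of an atoroidal iwip}\label{sec:action}

Throughout this section $\phi$ is an atoroidal iwip, and $\mu_+$ is normalized by $\langle T_+,\mu_+\rangle=1$. The \emph{null cone} of $\phi$ is
\[
\mathcal Z(\phi)=\{\mu\in\gcn:\langle T_+,\mu\rangle=0\}.
\]
It is closed and $\phi$-invariant. By \eqref{eq:eigen} it contains $\mu_-$ and $\eta_F$.

\subsection{Convergence of orbits}

\begin{thm}\label{thm:conv}
Let $\mu\in\gcn$.
\begin{enumerate}
\item We have $\lambda_+^{-n}\phi^n\mu\to\langle T_+,\mu\rangle\,\mu_+$ as $n\to\infty$, uniformly for $\mu$ in compact sets.
\item If $\langle T_+,\mu\rangle=0$, then $\phi^n\mu\to c(\mu)\,\eta_F$.
\item If $\langle T_+,\mu\rangle=\langle T_-,\mu\rangle=0$, then $\mu=c(\mu)\,\eta_F$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mu_n\to\mu$. By \eqref{eq:lip} and Proposition~\ref{prop:iwip}(2), the currents $\lambda_+^{-n}\phi^n\mu_n$ stay in a compact set. Let $\nu$ be a limit point. Invariance of the rank gives $\rrk(\nu)=0$, so $\nu$ is a geodesic current. By \eqref{eq:eigen}, $\langle T_-,\nu\rangle=0$ and $\langle T_+,\nu\rangle=\langle T_+,\mu\rangle$. Proposition~\ref{prop:iwip}(3) now gives $\nu=\langle T_+,\mu\rangle\mu_+$.

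(2) By Lemma~\ref{lem:thin}(1) and \eqref{eq:eigen},
\[
\theta_L(\phi^n\mu)\le C\lambda_-^{-n}\langle T_-,\mu\rangle .
\]
By Lemma~\ref{lem:D}(4), the currents $\phi^n\mu$ with $n\ge0$ therefore stay in a compact set. Theorem~\ref{thm:flare}, applied to $\phi^n\mu$, gives
\[
\kappa\rho^nD(\phi^n\mu)\le\max\{D(\mu),D(\phi^{2n}\mu)\}.
\]
The right side is bounded, so $D(\phi^n\mu)\to0$. By Lemma~\ref{lem:D}(2), every limit point is $c(\mu)\eta_F$.

(3) By (2), applied to $\phi$ and to $\phi^{-1}$, the numbers $D(\phi^n\mu)$ with $n\in\Z$ are bounded. Theorem~\ref{thm:flare} gives $D(\mu)=0$.
\end{proof}

\subsection{The case $\lambda_+\le\lambda_-$}

\begin{prop}\label{prop:rigid}
If $\lambda_+\le\lambda_-$, then $\mathcal Z(\phi)=\R_{\ge0}\,\mu_-+\R_{\ge0}\,\eta_F$.
\end{prop}

\begin{proof}
Passing to a power changes neither the hypothesis nor the conclusion. So we adopt Convention~\ref{conv:tt}, fix $L$ as in Lemma~\ref{lem:thin}, and assume that Proposition~\ref{prop:lyap} holds.

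Let $\mu\in\mathcal Z(\phi)$. Its restriction to the two-point sets is a geodesic current in $\mathcal Z(\phi)$, hence a multiple of $\mu_-$. After subtracting it, we may assume that $X_S$ has a branch vertex for $\mu$-almost every $S$. We show that $\mu=c(\mu)\eta_F$.

\smallskip\noindent\emph{Step 1: $\theta_L(\phi^n\mu)=o(\lambda_-^{-n})$.}
The number $\theta_j(\mu)$ is the weight of the oriented edges which begin an unbranched path of length $j$. As $j\to\infty$, it decreases to the weight of the edges which begin an unbranched ray. Almost everywhere, such a ray is contained in an unbranched ray issuing from a branch vertex. Relate that vertex to all the edges of this maximal ray. The edges have finite weight, so by mass transport these vertices have weight zero. Thus almost no $X_S$ contains an unbranched ray, and $\theta_j(\mu)\to0$.

By Lemma~\ref{lem:thin}(1), $\theta^+(\phi^n\mu)=0$. Apply Lemma~\ref{lem:thin}(2) to $\phi^n\mu$, with $j_n=\lfloor\lambda_-^n/2\rfloor$. For large $n$ this gives
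\[
\kappa\lambda_-^n\,\theta_L(\phi^n\mu)=\kappa\lambda_-^n\,\theta^-(\phi^n\mu)\le\theta_{j_n}(\mu)\longrightarrow0 .
\]

\smallskip\noindent\emph{Step 2: $D(\phi^n\mu)=o(\lambda_-^{-n})$.}
By Theorem~\ref{thm:conv}(2) and \eqref{eq:a}, we have $a(\phi^k\mu)\to0$. Sum the inequality of Proposition~\ref{prop:lyap} over the currents $\phi^k\mu$ with $k\ge n$. The left side telescopes to $-a(\phi^{n+1}\mu)\le0$. Hence
\[
\kappa D(\phi^{n+2}\mu)\le C\sum_{k\ge n}\theta_L(\phi^k\mu)=o(\lambda_-^{-n}).
\]

\smallskip\noindent\emph{Step 3: $\mu$ has an atom of mass at least $c(\mu)$ at $\partial F$.}
Let $K$ be a finite subtree of $X$ with at least one edge. Every vertex of $X$ has at least two gates. So for each oriented edge $e$ of $K$ we can choose a legal path $\sigma_e$ which starts with $e$ and has eigenlength more than $B$. Let $K'$ be a finite subtree containing all these paths. We claim that, for every $n$,
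\[
\tf^n(K')\subseteq X_{\Phi^nS}\quad\Longrightarrow\quad K\subseteq X_S .
\]
Suppose that an edge $e$ of $K$ is not in $X_S$. Orient it away from $X_S$ and write $\sigma_e=[x,y]$. If $\tf^n(y)\in X_{\Phi^nS}$, then $\tf^n(y)=\tf^n(z)$ for some $z\in X_S$. Since $x\in[z,y]$, the eigendistance from $\tf^n(x)$ to $\tf^n(y)$ is at most $B\lambda_+^n$. But $\sigma_e$ is legal, so this distance exceeds $B\lambda_+^n$. This contradiction proves the claim.

The tree $\tf^n(K')$ has $O(\lambda_+^n)$ edges. By the claim and Lemma~\ref{lem:D}(2),
\[
w(K;\mu)\ \ge\ w(\tf^n(K');\phi^n\mu)\ \ge\ c(\mu)-C\lambda_+^nD(\phi^n\mu),
\]
where $C$ depends on $K$ but not on $n$. By Step 2 and the hypothesis $\lambda_+\le\lambda_-$, the last term tends to zero. Thus $w(K;\mu)\ge c(\mu)$. Letting $K$ exhaust $X$, we get $\mu(\{\partial F\})\ge c(\mu)$.

\smallskip
It follows that $\mu-c(\mu)\eta_F$ is a subset current of rank zero, that is, a geodesic current. It gives no mass to two-point sets, so it is zero.
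\end{proof}

\subsection{The case $\lambda_+>\lambda_-$}

An edge of a simplicial tree partitions $\partial F$ into two parts. Edges $e\subseteq X$ and $e'\subseteq X'$ \emph{cross} if each part of the first partition meets each part of the second. Guirardel's intersection number $i(X,X')$ \cite{Gui} is the number of $F$-orbits of crossing pairs of unoriented edges \cite[Section 2]{BBC}. It is symmetric and $\Out(F)$-invariant.

By \cite[Theorem 1]{BBC}, $i(X,X\phi^n)$ grows like $\lambda_+^n$ if $T_+$ is geometric, and like $\sum_{k=0}^n\lambda_+^k\lambda_-^{n-k}$ otherwise. In either case, if $\lambda_+>\lambda_-$, then
\begin{equation}\label{eq:bbc}
i(X,X\phi^{-n})=i(X,X\phi^n)\le C\lambda_+^n\qquad(n\ge0).
\end{equation}

Let $X$ be a Cayley tree of $F$ and let $0<p<1$. Delete each edge of $X$ independently with probability $p$, and call the remaining components \emph{clusters}. Define a measure on $\mathfrak C_N$ by
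\[
\nu_p=\mathbb E\sum_Y\delta_{\partial Y},
\]
where $Y$ ranges over the clusters with at least two ends. This measure is $F$-invariant. The clusters are disjoint, so
\begin{equation}\label{eq:perc}
w(K;\nu_p)\le(1-p)^k
\end{equation}
for every subtree $K$ with $k$ edges. In particular $\nu_p$ is a subset current. As $p\to0$, the probability that a given edge lies on a line of undeleted edges tends to $1$. By \eqref{eq:rank}, it follows that $c(\nu_p)\to1$.

\begin{lem}\label{lem:perc}
For every Cayley tree $X'$ we have $\langle X',\nu_p\rangle\le N+p\,i(X,X')$.
\end{lem}

\begin{proof}
Fix an edge $e'$ of $X'$, and consider the clusters $Y$ for which $\partial Y$ meets both parts of the partition defined by $e'$. Any two of them are separated by a deleted edge of $X$, and this edge crosses $e'$. So these clusters lie in distinct components of the complement of the deleted edges that cross $e'$. Their number is at most one more than the number of such edges. Take expectations and sum over the $N$ orbits of edges $e'$.
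\end{proof}

\begin{prop}\label{prop:flex}
If $\lambda_+>\lambda_-$, there is $\mu\in\mathcal Z(\phi)$ with $\rrk(\mu)>0$ and $\mu(\{\partial F\})=0$. For any such $\mu$, the currents $\phi^j\mu$, $j\ge0$, are linearly independent.
\end{prop}

\begin{proof}
For $n\ge1$ put $p_n=\lambda_+^{-n}$ and $\omega_n=\phi^{-n}\nu_{p_n}$. By Lemma~\ref{lem:perc} and \eqref{eq:bbc}, for $0\le j\le n$ we have
\[
\langle X,\phi^j\omega_n\rangle=\langle X\phi^{j-n},\nu_{p_n}\rangle\le N+C\lambda_+^{-n}\lambda_+^{n-j}\le N+C .
\]
Taking $j=0$, we see that the $\omega_n$ have a limit point $\omega$. Its forward orbit lies in a compact set, so $\langle T_+,\omega\rangle=0$ by \eqref{eq:eigen}. Also $c(\omega)=\lim c(\nu_{p_n})=1$.

Take maps $h_n:X\to X\phi^n$ with backtracking at most $B\lambda_+^n$. By Proposition~\ref{prop:iwip}(2), some $g\in F$ satisfies $\|g\|_{X\phi^n}\ge(2B+1)\lambda_+^n$ for all large $n$. Let $\gamma$ be a fundamental segment of the axis of $g$ in $X$. For large $n$, the arc $I_\gamma$ defined by $h_n$ and $B\lambda_+^n$ contains a path $\gamma_n$ with at least $\lambda_+^n-2$ edges. By Lemma~\ref{lem:sep}(2), $\gamma\subseteq X_S$ implies $\gamma_n\subseteq X_{\Phi^nS}$. Therefore, by \eqref{eq:perc},
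\[
w(\gamma;\omega_n)\le w(\gamma_n;\nu_{p_n})\le(1-\lambda_+^{-n})^{\lambda_+^n-2}\longrightarrow\exp(-1).
\]
Hence $\omega(\{\partial F\})\le w(\gamma;\omega)<1$. The current $\mu=\omega-\omega(\{\partial F\})\,\eta_F$ lies in $\mathcal Z(\phi)$, has positive rank, and has no atom at $\partial F$.

Finally, let $\mu$ be any current with these properties, and suppose that the $\phi^j\mu$ satisfy a nontrivial linear relation. Applying powers of $\phi$ to the relation shows that they span a finite-dimensional space $V$ of signed Radon measures. This space is weak-$*$ closed, so by Theorem~\ref{thm:conv}(2) it contains $\eta_F$. But no element of $V$ has an atom at $\partial F$.
\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{thm:main}
Let $N\ge3$ and let $\phi\in\Out(F_N)$ be an atoroidal iwip. For every $[\mu]\in\pgcn$,
\[
\lim_{n\to\infty}\phi^n[\mu]=
\begin{cases}
[\mu_+]&\text{if }\langle T_+,\mu\rangle>0,\\
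[\eta_{F_N}]&\text{if }\langle T_+,\mu\rangle=0\text{ and }[\mu]\ne[\mu_-],\\
[\mu_-]&\text{if }[\mu]=[\mu_-].
\end{cases}
\]
In particular, these three points are the only periodic points of $\phi$. Moreover:
\begin{enumerate}
\item If $\lambda_+\le\lambda_-$, then $\phi^n[\mu]\to[\mu_+]$ unless $\mu=c_1\mu_-+c_2\eta_{F_N}$ with $c_1,c_2\ge0$.
\item If $\lambda_+>\lambda_-$, then the cone of currents not attracted to $[\mu_+]$ is infinite-dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
A nonzero current in $\mathcal Z(\phi)$ with $c(\mu)=0$ is a geodesic current, and hence a multiple of $\mu_-$. So the formula for the limit follows from Theorem~\ref{thm:conv}. Assertions (1) and (2) are Propositions~\ref{prop:rigid} and~\ref{prop:flex}.
\end{proof}

The point $[\mu_+]$ is the only fixed point with a dense basin, and the complement of this basin is an arc exactly when $\lambda_+\le\lambda_-$. Applying this to $\phi$ and $\phi^{-1}$ shows that the sign of $\lambda_+-\lambda_-$ is an invariant of topological conjugacy on $\pgcn$.

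The dichotomy can also be stated without currents. Consider core graphs over the rose. Call a vertex of degree at least three \emph{incomplete} if it, or one of its neighbors, has degree less than $2N$.

\begin{cor}\label{cor:subgroups}
The following are equivalent for an atoroidal iwip $\phi$.
\begin{enumerate}
\item $\lambda_+\le\lambda_-$.
\item Whenever subgroups $H_i$ satisfy $\|H_i\|_{T_+}/\#V\Delta_{H_i}\to0$, the proportion of incomplete vertices in $\Delta_{H_i}$ tends to zero.
\end{enumerate}
\end{cor}

\begin{proof}
The weight $\beta(\mu)$ of the incomplete vertices is a continuous linear functional. It vanishes if and only if almost every $S$ either has two points or equals $\partial F$. The currents $\eta_{H_i}/\#V\Delta_{H_i}$ lie in a compact set, and in (2) their limit points lie in $\mathcal Z(\phi)$. If $\lambda_+\le\lambda_-$, then $\beta$ vanishes on $\mathcal Z(\phi)$, which gives (2). If $\lambda_+>\lambda_-$, the current of Proposition~\ref{prop:flex} has $\beta(\mu)>0$. Approximating it by multiples of counting currents gives a sequence violating (2).
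\end{proof}

\subsection{Minimal sets of $\Out(F_N)$}

Let $\mathcal M_N\subseteq\PCN$ be the closure of the set of classes $[\eta_g]$ with $g$ primitive \cite{Mar}. Kapovich and Lustig \cite{KL1} proved that, for $N\ge3$, every nonempty closed $\Out(F_N)$-invariant subset of $\PCN$ contains $\mathcal M_N$.

\begin{thm}\label{thm:minimal}
Let $N\ge3$ and $[\mu]\in\pgcn$. The closure of $\Out(F_N)[\mu]$ contains $\mathcal M_N$ if and only if $[\mu]\ne[\eta_{F_N}]$. Hence $\mathcal M_N$ and $\{[\eta_{F_N}]\}$ are the only minimal nonempty closed invariant subsets of $\pgcn$.
\end{thm}

\begin{proof}
The point $[\eta_F]$ is fixed and does not lie in $\PCN$. Let $[\mu]\neq[\eta_F]$, and choose any atoroidal iwip $\phi$. By Theorem~\ref{thm:conv}(3), one of $\langle T_+,\mu\rangle$ and $\langle T_-,\mu\rangle$ is positive. By Theorem~\ref{thm:conv}(1), the orbit closure of $[\mu]$ contains $[\mu_+]$ or $[\mu_-]$. So it meets $\PCN$ in a nonempty closed invariant set, which contains $\mathcal M_N$.
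\end{proof}

\section{Open problems}\label{sec:problems}

\subsection{The exceptional currents}

Proposition~\ref{prop:flex} produces exceptional currents but does not classify them. Informally, our examples are obtained by cutting $T_+$ at a Poisson set of points.

\begin{prob}
Suppose that $\lambda_+>\lambda_-$. Does every current in $\mathcal Z(\phi)$ without a geodesic part come from an invariant measure on the subtrees of $T_+$? Which such measures give locally finite currents?
\end{prob}

\subsection{Other trees and other groups of automorphisms}

\begin{prob}
For which free arational trees $T$ is every subset current with $\langle T,\mu\rangle=0$ the sum of a geodesic current and a multiple of $\eta_{F_N}$? In other words, what replaces the condition $\lambda_+\le\lambda_-$ when $T$ is not fixed by an automorphism?
\end{prob}

\begin{prob}
Does the defect flare uniformly along the geodesics of every purely atoroidal convex cocompact subgroup of $\Out(F_N)$? For a single automorphism, does Theorem~\ref{thm:flare} hold with $\rho=\min\{\lambda_+,\lambda_-\}$?
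\end{prob}

\end{document}
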